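\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ssq}{\subseteq}
\newcommand{\smin}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\title{Tame model sets and the smoothness of their windows}
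\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The window of a tame model set is known to have a boundary of measure zero. We
prove that, whatever the lattice, this boundary is a Lipschitz hypersurface near
a dense open set of its points. The same holds for minimal tame subshifts over
arbitrary groups, provided they carry an invariant measure and their maximal
equicontinuous factor comes from a compact Lie group. In $\R^d$, we show further
that a tame window with $C^1$ boundary has a curvature measure on a dense open
set, and that the two-sided boundary points of any tame window form a set of
Hausdorff dimension at most $d-1$.

We then determine how much smoothness makes a window tame: a typical $C^k$ window
in $\R^d$ is tame if and only if $k\geq d$. Finally, we construct tame windows
whose boundary has full Hausdorff dimension, so that exceptional points are
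unavoidable in the above results.
\end{abstract}

\maketitle

\section{Introduction}

A model set is built from a lattice and a window, and a basic task in the theory
of aperiodic order is to read off its dynamics from the shape of the window.
Tameness, the absence of infinite independence sets, is one of the main dividing
lines between simple and complicated dynamics. Building on Glasner's structure
theorem \cite{Glasner}, Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO} proved
that \emph{tame implies regular}: the boundary of a tame window has Haar measure
zero. Simon \cite{Simon} had obtained the corresponding statement for sets whose
translates have finite VC dimension. Regularity is not sufficient for tameness
\cite{FGJO,FK}. On the other side, almost canonical model sets, whose windows are
polytopes, are tame \cite{Aujogue}, and so are several explicit families of codings
of rotations \cite{GM}. There are precise criteria for Toeplitz shifts of finite
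rank and for automatic systems \cite{FKY,GK}; see also \cite{Kellendonk}.

This leaves a wide gap between null boundaries and polytopes. Our aim is to show
that what separates tame from non-tame windows in this gap is \emph{smoothness}.
We call a proper window $W$ \emph{tame} for a given cut and project scheme if the
translation action on the unique minimal subset of the hull of $\oplam(W)$ is tame.
This holds in particular if the whole hull is tame. A point $p\in\partial W$ is a
\emph{Lipschitz point} if, in some smooth chart around $p$, the set $W$ is the
region above the graph of a Lipschitz function. In $\R^d$, we require the chart to
be affine. All other notions are explained in Section~\ref{s.prelim}.

\begin{thm}\label{t.lipschitz}
Let $(G,H,\cL)$ be a cut and project scheme whose internal group $H$ is a Lie
group, and let $W\ssq H$ be a tame window. Then the Lipschitz points form a dense
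open subset of $\partial W$.
\end{thm}

Nothing is assumed about the topology of $W$, about self-similarity, or about the
arithmetic of $\cL$. In dimension one, the theorem says that isolated points are
dense in $\partial W$, which is essentially the exclusion of Cantor boundaries in
\cite[Theorem~3.1]{FGJO}. In higher dimensions, it rules out every window whose
boundary is fractal throughout some open set. For example, the Koch snowflake and
the classical Rauzy fractal (see \cite{Messaoudi}) are non-tame for every lattice.
Even for the Tribonacci substitution itself there have been conflicting
announcements; its non-tameness has been announced by Sudbery and Yassawi, see
\cite[Section~1]{GK}. The theorem has a counterpart for general group actions.

\begin{thm}\label{t.actions}
Let $(X,T)$ be a minimal tame action on a compact metric space which has an
invariant probability measure, and let $\beta\colon X\to M$ be the factor map onto
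its maximal equicontinuous factor. Suppose that the compact group $E(M)$ is a Lie
group. Then, for every clopen set $U\ssq X$, the Lipschitz points of $\beta(U)$
form a dense open subset of $\partial\beta(U)$.
\end{thm}

In Euclidean space, tameness forces more. We call $x\in\partial W$ \emph{two-sided}
if there is $\gamma>0$ such that, for all small $r>0$, the ball of radius $r$ around
$x$ contains a ball of radius $\gamma r$ inside $W$ and another one outside $W$. All
boundary points of a quasidisc, for instance, are two-sided.

\begin{thm}\label{t.finer}
Let $W\ssq\R^d$ be a window that is tame for some cut and project scheme.
\begin{enumerate}
\item[(a)] Suppose that $d\geq2$ and that $\partial W$ is a $C^1$ hypersurface. Then,
near a dense open subset of $\partial W$, the normal vector has bounded variation.
If $d=2$, then $W$ or its complement is locally convex there.
\item[(b)] The two-sided points of $\partial W$ form a set of Hausdorff dimension at
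most $d-1$.
\end{enumerate}
\end{thm}

It is natural to ask where this gain of smoothness stops. For typical windows there
is an exact answer. Let $\Delta$ be the closed unit ball of $\R^d$. For
$k\in\{1,2,\ldots,\infty\}$, let $\cF^k$ be the set of all $F\in C^k(\Delta)$ which
are negative on $\partial\Delta$, positive somewhere, and have $0$ as a regular
value. This is an open subset of $C^k(\Delta)$, and $W_F=\{F\geq0\}$ is a window
with $C^k$ boundary.

\begin{thm}\label{t.threshold}
Let $d\geq 1$ and $k\in\{1,2,\ldots,\infty\}$.
\begin{enumerate}
\item[(a)] If $k\geq d$, then for a residual set of $F\in\cF^k$ the window $W_F$ is
tame for every cut and project scheme with internal group $\R^d$.
\item[(b)] If $k<d$, then for a residual set of $F\in\cF^k$ the window $W_F$ is tame
for no such scheme.
\end{enumerate}
\end{thm}

Thus, in ten internal dimensions, nine derivatives are typically not enough for
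tameness, whereas ten are. Our last result shows that `dense open' in
Theorem~\ref{t.lipschitz} and `two-sided' in Theorem~\ref{t.finer} cannot be
omitted.

\begin{thm}\label{t.example}
For every $d\geq1$, there is a window in $\R^d$ which is tame for every cut and
project scheme and whose boundary has Hausdorff dimension $d$.
\end{thm}

Since the proofs only use the family of translates of $W$, they also apply outside
dynamics. Every measurable subset of $\R^d$ whose translates have finite VC
dimension agrees almost everywhere with a set that satisfies the conclusions of
Theorems~\ref{t.lipschitz} and~\ref{t.finer}; see Corollary~\ref{c.measurable}. The
closest results of this kind that we know come from model theory. There, Hieronymi
and Walsberg \cite{HW,Walsberg} proved generic smoothness for definable continuous
functions and closed sets in expansions of $(\R,<,+)$ in which \emph{every} formula
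has finite VC dimension. Our hypothesis concerns the single relation $x+t\in W$ and
excludes only infinite independence sets. We do not obtain a necessary and
sufficient condition for the tameness of an individual window.
\medskip

Section~\ref{s.prelim} reduces tameness to a property of the translates of the
window. Theorems~\ref{t.lipschitz} and~\ref{t.actions} are derived in
Section~\ref{s.lipschitz} from a monotonicity principle for one-parameter subgroups.
Sections~\ref{s.finer}, \ref{s.threshold} and~\ref{s.example} contain the proofs of
Theorems~\ref{t.finer}, \ref{t.threshold} and~\ref{t.example}. They can be read
independently of each other.

\section{Preliminaries}\label{s.prelim}

\subsection{Some topological dynamics}

Let a group $T$ act by homeomorphisms on a compact metric space $X$. The \emph{Ellis
semigroup} $E(X)$ is the closure in $X^X$ of the maps $x\mapsto tx$, and $(X,T)$ is
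\emph{tame} if $E(X)$ has at most the cardinality of the continuum. Two disjoint
closed sets $U_0,U_1\ssq X$ form an \emph{independence pair} if there is an infinite
set $S\ssq T$ such that for each $a\in\{0,1\}^S$ some $x\in X$ satisfies
$tx\in U_{a_t}$ for all $t\in S$. By compactness, it suffices to realise all finite
patterns.

\begin{thm}[{\cite[Proposition~6.4]{KL}}]\label{t.kerrli}
$(X,T)$ is tame if and only if it has no independence pair.
\end{thm}

In particular, $(X,T)$ is tame if every sequence in $T$ has a subsequence that
converges pointwise on $X$.

\begin{thm}[{\cite[Corollary~5.4]{Glasner}}]\label{t.glasner}
If $(X,T)$ is minimal and tame and has an invariant probability measure, then the
factor map $\beta\colon X\to M$ onto the maximal equicontinuous factor is almost
one-to-one. That is, the points $x$ with $\beta^{-1}(\beta(x))=\{x\}$ are dense
in~$X$.
\end{thm}

Here, $E(M)$ is a compact metrisable group which acts continuously and transitively
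on $M$ and contains the image of $T$ as a dense subgroup \cite[Chapter~3]{Auslander}.
If it is a Lie group, then $M$ is a homogeneous manifold.

\begin{thm}[Rosenthal \cite{Rosenthal}]\label{t.rosenthal}
Let $(A_n,B_n)_{n\in\N}$ be pairs of disjoint subsets of a set. After passing to a
subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $S_1\cap\ldots\cap S_n\neq\emptyset$ for all $n$ and all choices
$S_i\in\{A_i,B_i\}$.
\item[(ii)] No point lies in infinitely many $A_n$ and in infinitely many $B_n$.
\end{enumerate}
\end{thm}

\subsection{Cut and project schemes}

See \cite{Schlottmann,BG} and \cite[Section~2]{FGJO} for the facts in this subsection.
A \emph{cut and project scheme} (CPS) $(G,H,\cL)$ consists of two locally compact
second countable abelian groups and a discrete co-compact subgroup
$\cL\ssq G\times H$ which projects injectively to $G$ and densely to $H$. We denote
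the two projections by $L$ and $L^*$ and write the elements of $\cL$ as
$(\ell,\ell^*)$. For compact $C\ssq H$, the set
\[
\oplam(C)=\{\ell\in L\mid \ell^*\in C\}
\]
is uniformly discrete. A closed set is \emph{proper} if it is the closure of its
interior. By a \emph{window} we always mean a non-empty compact proper set $W\ssq H$.

Point sets in $G$ carry the local topology, in which two sets are close if they agree
on a large compact set after a small translation. For subsets of a fixed $\oplam(C)$,
pointwise convergence of the indicator functions implies local convergence. We call
$h\in H$ \emph{generic} if $h+L^*$ does not meet $\partial W$. The generic points form
a residual $L^*$-invariant set. The compact metrisable space
\[
X_W=\overline{\{\oplam(W-h)-g\mid h\text{ generic},\ g\in G\}}
\]
is the unique minimal subset of the hull of $\oplam(W)$, and it equals the hull if $0$
is generic. Thus, $W$ is tame for $(G,H,\cL)$ if and only if $(X_W,G)$ is tame.

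\subsection{Independent translates}

Let a locally compact second countable group $H$ act continuously on a second
countable space $M$, and let $W\ssq M$ be closed and proper. Throughout the paper, we
write
\[
A=\inte(W),\qquad B=M\smin W,\qquad\text{so that}\qquad
\partial W=M\smin(A\cup B)=\overline A\cap\overline B.
\]

\begin{definition}
A sequence $(t_n)_{n\in\N}$ in $H$ is \emph{independent} if
$t_1^{-1}a_1\cap\ldots\cap t_n^{-1}a_n\neq\emptyset$ for all $n$ and all
$a_1,\ldots,a_n\in\{A,B\}$. Given a dense subgroup $D\ssq H$, we call $W$
\emph{$D$-tame} if $D$ contains no independent sequence.
\end{definition}

The terms of an independent sequence are distinct, and its subsequences are again
independent. One half of the next statement is essentially contained in
\cite[Section~3.1]{FGJO}.

\begin{lem}\label{l.dictionary}
A window $W$ is tame for $(G,H,\cL)$ if and only if it is $L^*$-tame.
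\end{lem}

\begin{proof}
Suppose that $(\ell_n^*)$ is independent. For every pattern $a_1,\ldots,a_n$ with
$a_1=A$, the open set $\bigcap_{i\leq n}(a_i-\ell_i^*)$ contains a generic point $h$.
Then $\ell_i\in\oplam(W-h)$ if and only if $a_i=A$. All these sets $\oplam(W-h)$, and
hence all $\ell_i$, lie in $\Lambda=\oplam(W-W+\ell_1^*)$. Choose an open set
$V\ssq G$ with $V\cap(\Lambda-\Lambda)=\{0\}$. Then $\{\Gamma\mid\Gamma\cap
V=\emptyset\}$ and $\{\Gamma\mid 0\in\Gamma\}$ form an independence pair in $X_W$,
with $S=\{\ell_n\mid n\geq2\}$.

Conversely, suppose that $W$ is $L^*$-tame. Let $Y$ be the set of pointwise limits of
sequences $\oplam(W-h_j)$, where $(h_j)$ is a relatively compact sequence of generic
points. Since
\[
\oplam(W-h)-g=\oplam\big(W-(h+\ell^*)\big)-(g-\ell)\qquad(\ell\in L),
\]
the set $Y$ is $L$-invariant. Moreover, by co-compactness, $\ell$ can be chosen such
that $(g-\ell,h+\ell^*)$ lies in a fixed compact set. Hence, every element of $X_W$ has
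the form $\Gamma-g$ with $\Gamma\in Y$ and $g\in G$.

Let $(g_n)$ be a sequence in $G$. After passing to a subsequence, we can write
$g_n=\ell_n+c_n$, where $(c_n)$ converges and $(\ell_n^*)$ is relatively compact. Apply
Theorem~\ref{t.rosenthal} to the sets $\{\Gamma\in Y\mid\ell_n\in\Gamma\}$ and their
complements in $Y$. In case (i), every finite pattern is realised by some
$\oplam(W-h)$ with $h$ generic, so that $(\ell_n^*)$ is independent. Thus, we are in
case (ii), and $1_\Gamma(\ell_n)$ converges for every $\Gamma\in Y$. As $Y$ is
$L$-invariant, $\Gamma-\ell_n$ converges pointwise. These sets lie in one set
$\oplam(C)$ with $C$ compact, so they converge locally. Therefore, $(g_n)$ converges
pointwise on $X_W$, and $(X_W,G)$ is tame.
\end{proof}

A \emph{portion} of a set $K\ssq M$ is a non-empty relatively open subset of $K$. We say
that $t\in H$ \emph{splits} a portion $K'$ if $tK'$ meets both $A$ and $B$. The following
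criterion isolates the inductive step in \cite{Simon,FGJO}.

\begin{lem}\label{l.splitting}
Let $K\ssq M$ be non-empty, and suppose that any finitely many portions of $K$ are split
by a common element of $H$. Then $W$ is not $D$-tame for any dense subgroup $D$.
\end{lem}

\begin{proof}
The elements that split a given portion form an open set, so the common element can be
found in $D$. Suppose that $t_1,\ldots,t_n\in D$ are such that all $2^n$ sets
$K\cap\bigcap_{i\leq n}t_i^{-1}a_i$ are non-empty. These sets are portions of $K$, and we
let $t_{n+1}\in D$ split all of them. The resulting sequence is independent.
\end{proof}

\section{Tame implies Lipschitz}\label{s.lipschitz}

In this section, we first show that a tame set is locally monotone along an open set of
one-parameter subgroups. On a manifold, this gives a cone condition and hence a
Lipschitz graph.

\subsection{Monotonicity along one-parameter subgroups}

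Let $\Hom(\R,H)$ be the space of continuous homomorphisms $\varphi\colon\R\to H$ with the
compact-open topology. It is a Polish space. If $H$ is a Lie group, it is identified with
the Lie algebra $\mathfrak h$ by the exponential map. We say that $\varphi$ \emph{leaves
$W$ within} an open set $U\ssq M$ if there are $x\in A$ and $\sigma>0$ with
\[
\varphi([0,\sigma])x\ssq U\qquad\text{and}\qquad\varphi(\sigma)x\in B.
\]

\begin{prop}\label{p.monotone}
Suppose that $W$ is $D$-tame and that $U_0$ is an open set which meets $\partial W$. Then
there are an open set $U\ssq U_0$ which meets $\partial W$ and a non-empty open set
$\Xi\ssq\Hom(\R,H)$ such that no $\varphi\in\Xi$ leaves $W$ within $U$.
\end{prop}

\begin{proof}
Fix a countable base of $M$, and let $\mathcal U$ consist of those of its members which
lie in $U_0$ and meet $\partial W$. For $U\in\mathcal U$, let $\Phi_U$ be the set of all
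$\varphi$ that do not leave $W$ within $U$. As $U$ and $B$ are open, $\Phi_U$ is closed.
Write $\check\varphi(s)=\varphi(-s)$. We claim that for every $\varphi$ there is
$U\in\mathcal U$ with $\varphi\in\Phi_U$ or $\check\varphi\in\Phi_U$.

Suppose that this fails for $\varphi$, and let $U\in\mathcal U$. Take $x$ and $\sigma$
which show that $\varphi$ leaves $W$ within $U$. Let $s_0$ be the largest
$s\in[0,\sigma]$ with $\varphi(s)x\in W$, and put $y=\varphi(s_0)x$. Then
$y\in\partial W\cap U$, and
\[
\varphi(s)y\in B\qquad\text{for all small }s>0.
\]
Since $\check\varphi$ also leaves $W$ within $U$, there is an orbit segment of $\varphi$ in
$U$ that runs from $B$ to $A$. Its last point $y'$ outside $A$ lies in $\partial W\cap U$
and satisfies $\varphi(s)y'\in A$ for all small $s>0$. Hence, each portion of
$K=\partial W\cap U_0$ is split by $\varphi(s)$ for all sufficiently small $s>0$. Any
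finitely many portions are therefore split by a common element, which contradicts
Lemma~\ref{l.splitting}. This proves the claim.

So $\Hom(\R,H)$ is covered by the countably many closed sets $\Phi_U$ and their images
under the homeomorphism $\varphi\mapsto\check\varphi$. By Baire's theorem, some $\Phi_U$
has non-empty interior.
\end{proof}

\begin{thm}\label{t.manifold}
Let a Lie group $H$ act smoothly and transitively on a manifold $M$, let $D\ssq H$ be a
dense subgroup, and let $W\ssq M$ be closed, proper and $D$-tame. Then the Lipschitz points
form a dense open subset of $\partial W$.
\end{thm}

\begin{proof}
Openness is clear. Let $U$ and $\Xi\ssq\mathfrak h$ be as in Proposition~\ref{p.monotone},
and let $p\in\partial W\cap U$. It suffices to show that $p$ is a Lipschitz point. We may
assume that $\Xi$ is invariant under multiplication by positive scalars.

Since $\partial W\neq\emptyset$, we have $d=\dim M\geq1$. The linear map
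$\mathfrak h\to T_pM$ induced by the action is onto. Choose $Y_0\in\Xi$ outside its kernel
and a complement $\mathfrak m\ni Y_0$ of the kernel. We identify $\mathfrak m$ with
$\R^{d-1}\times\R$ in such a way that $Y_0=(0,1)$, and use $Y\mapsto\exp(Y)p$ as a chart
around $p$. For $H=M=\R^d$, this chart is affine. By the implicit function theorem, for
$x,y$ near $0$ there is a small $Y(x,y)\in\mathfrak m$ with $\exp(Y(x,y))x=y$. It depends
smoothly on $(x,y)$, and we have $Y(x,x)=0$ and $\partial_yY(0,0)=\mathrm{id}$. Therefore,
\[
Y(x,y)=y-x+o(|y-x|)\qquad\text{as }x,y\to0.
\]
Choose $\kappa>0$ so large that $\Xi$ contains all $(u,z)\neq0$ with $z\geq\kappa|u|/2$, and
put $\Gamma=\{(u,z)\mid z>\kappa|u|\}$. Let
$V=\{(u,z)\mid |u|<\delta,\ |z|<2\kappa\delta\}$ with $\delta$ small. If $x,y\in V$ and
$y-x\in\Gamma$, then $Y(x,y)\in\Xi$, and the corresponding orbit segment from $x$ to $y$
stays in $U$. Thus, $x\in A$ implies $y\in W$. As $\Gamma$ is open and $W=\overline A$, we
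may perturb $x$ and $y$ and obtain
\begin{equation}\label{e.cone}
x\in W\cap V,\quad y\in V,\quad y-x\in\Gamma\qquad\Longrightarrow\qquad y\in A.
\end{equation}
Since $0\in W\smin A$, this gives $\Gamma\cap V\ssq A$ and $(-\Gamma)\cap V\ssq B$. By
\eqref{e.cone} again, $W\cap V=\{(u,z)\in V\mid z\geq f(u)\}$ for a function $f$ with
$|f(u)|\leq\kappa|u|$. Finally, $(u,f(u))\in W$ and $(u',f(u'))\notin A$, so that
\eqref{e.cone} yields $f(u')-f(u)\leq\kappa|u'-u|$.
\end{proof}

\subsection{Model sets and minimal group actions}

\begin{proof}[Proof of Theorem~\ref{t.lipschitz}]
By Lemma~\ref{l.dictionary}, Theorem~\ref{t.manifold} applies with $M=H$ and $D=L^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.actions}]
Put $W=\beta(U)$ and consider the open sets
\[
A=\{y\in M\mid\beta^{-1}(y)\ssq U\},\qquad B=\{y\in M\mid\beta^{-1}(y)\ssq X\smin U\}.
\]
Theorem~\ref{t.glasner} gives $\overline A=\beta(U)=M\smin B$ and
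$\overline B=\beta(X\smin U)=M\smin A$. Hence, $W$ is proper with interior $A$ and
complement $B$. Let $D$ be the image of $T$ in $H=E(M)$. An independent sequence in $D$
would make $(U,X\smin U)$ an independence pair, since every preimage of a point that
realises a finite pattern realises the same pattern. So $W$ is $D$-tame by
Theorem~\ref{t.kerrli}, and Theorem~\ref{t.manifold} applies.
\end{proof}

\begin{rem}
Proposition~\ref{p.monotone} does not require a Lie group. By the last proof, it applies to
every minimal tame subshift with an invariant measure. It says nothing if $E(M)$ is totally
disconnected, as for Toeplitz shifts.
\end{rem}

\begin{rem}\label{r.convex}
The translates of a planar convex body have VC dimension at most $3$ \cite{NT}, so every
planar convex window is tame for every CPS. Such a window may have a dense set of corners.
Hence, `Lipschitz' cannot be replaced by `$C^1$' in Theorem~\ref{t.lipschitz}.
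\end{rem}

\subsection{Application to measurable sets}

We write $|S|$ for the Lebesgue measure of $S\ssq\R^d$. The use of Steinhaus' theorem in the
next proof follows Simon \cite{Simon}.

\begin{cor}\label{c.measurable}
Let $S\ssq\R^d$ be Lebesgue measurable. Suppose that no sequence of pairs
$(S-t_n,(\R^d\smin S)-t_n)$ satisfies Theorem~\ref{t.rosenthal}(i), as is the case if the
translates of $S$ have finite VC dimension. Then $S$ differs by a null set from a closed,
proper, $\R^d$-tame set $W$. In particular, the Lipschitz points are dense in $\partial W$,
and Propositions~\ref{p.curvature} and~\ref{p.dimension} apply to $W$.
\end{cor}

\begin{proof}
Let $A$ and $B$ be the largest open sets with $|A\smin S|=0$ and $|B\cap S|=0$, and let
$Z=\R^d\smin(A\cup B)$. Suppose that $|Z|>0$. Let $E\ssq Z$ have finite positive measure, and
let $E_0\ssq E$ consist of its density points. The set of all $t$ with $|(E+t)\cap S|>0$ is
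open. It contains $y-e$ whenever $y$ is a density point of $S$ and $e\in E_0$. Each point of
$Z$ is a limit of density points of $S$. So the closure of this open set contains $E_0-E_0$,
which is a neighbourhood of $0$ by Steinhaus' theorem. The same applies to $\R^d\smin S$.
Given finitely many such sets $E$, there is therefore one $t$ for which each $E+t$ meets both
$S$ and its complement in positive measure. The induction from Lemma~\ref{l.splitting} now
produces a sequence of the excluded kind.

Hence, $|Z|=0$, and $W=\overline A$ differs from $S$ by a null set. The maximality of $A$ and
$B$ gives $\inte(W)=A$ and $\R^d\smin W=B$. For an independent sequence, all intersections
$\bigcap_{i\leq n}(a_i-t_i)$ have positive measure, so it would again be of the excluded kind.
\end{proof}

\section{Curvature and dimension: two further restrictions}\label{s.finer}

In this section, $W\ssq\R^d$ is closed, proper and $D$-tame for a dense subgroup $D\ssq\R^d$.
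By Lemma~\ref{l.dictionary}, Theorem~\ref{t.finer} follows from the two propositions below.

\subsection{Windows with $C^1$ boundary}

We use a classical property of the level sets of nowhere monotone functions (compare
\cite{Bruckner}) and include its proof.

\begin{lem}\label{l.levels}
Suppose that $g\colon(0,1)\to\R$ is continuous and monotone on no interval. Then there is
$\lambda\in\R$ such that $g^{-1}(\lambda)$ is non-empty, has no isolated points, and contains
no local extremum of $g$.
\end{lem}

\begin{proof}
The range of $g$ is a non-degenerate interval, and $g$ has only countably many local extreme
values. For an open interval $J\ssq(0,1)$ with rational endpoints, let $\Lambda_J$ be the set
of all $\lambda$ for which there is $c_\lambda\in J$ such that, on $J$, we have $g<\lambda$ to
the left and $g>\lambda$ to the right of $c_\lambda$. Suppose that $\Lambda_J$ is dense in an
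interval. We may assume that its endpoints $\lambda_1<\lambda_2$ belong to $\Lambda_J$. On
$[c_{\lambda_1},c_{\lambda_2}]$, we have $\lambda_1\leq g\leq\lambda_2$, and there are points
$y<y'$ with $g(y)>g(y')$. Any $\lambda\in\Lambda_J$ strictly between these two values
satisfies $y'<c_\lambda<y$, a contradiction. So $\Lambda_J$ is nowhere dense, and so is the
analogous set with the two inequalities reversed. By Baire's theorem, some $\lambda$ in the
range of $g$ avoids all these sets and all local extreme values. This $\lambda$ has the
required properties.
\end{proof}

\begin{prop}\label{p.curvature}
Let $d\geq2$, and suppose that in some open set $W$ is given by $z\geq f(u)$, where $f$ is a
$C^1$ function on an open subset of $\R^{d-1}$. Then each ball in the domain of $f$ contains a
ball on which $f$ or $-f$ is convex along all directions from some non-empty open set. On
the latter ball, all second derivatives of $f$ are Radon measures.
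\end{prop}

\begin{proof}
Let $\ball(u_0,2\rho)$ be the given ball. For $u\in\ball(u_0,\rho)$ and $0<|w|<\rho$, put
$\phi(\sigma)=f(u+\sigma w)$. We claim that $g=\phi'$ is monotone on some subinterval of
$(0,1)$.

Otherwise, let $\lambda$ be as in Lemma~\ref{l.levels} and $Z=g^{-1}(\lambda)$. An open
interval that meets $Z$ contains three points $\sigma_1<\sigma_2<\sigma_3$ of $Z$. As
$\sigma_2$ is not a local extremum, $g-\lambda$ takes both signs on $(\sigma_1,\sigma_3)$.
Hence, the interval contains the left endpoint of a component of $\{g>\lambda\}$ and the left
endpoint of a component of $\{g<\lambda\}$, and both belong to $Z$. At an endpoint $\sigma$ of
the first kind, $\phi(\sigma+s)>\phi(\sigma)+\lambda s$ for all small $s>0$. At one of the
second kind, the opposite inequality holds. Thus, each portion of
\[
K=\{(u+\sigma w,\phi(\sigma))\mid\sigma\in Z\}
\]
is split by $t=s(w,\lambda)$ for all small $s>0$. This contradicts Lemma~\ref{l.splitting} and
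proves the claim.

For rational $0<a<b<1$, the set of $(u,w)$ for which $\phi$ is convex on $[a,b]$ is closed, and
likewise for concavity. By Baire's theorem, one of these sets has an interior point
$(u_1,w_1)$. Say it is a set of the first kind. Let $\sigma_1=(a+b)/2$ and
$q=u_1+\sigma_1w_1$. For $(y,w)$ near $(q,w_1)$, the pair $(y-\sigma_1w,w)$ is near
$(u_1,w_1)$, so that $\sigma\mapsto f(y+\sigma w)$ is convex near $\sigma=0$. Therefore, on a
small ball around $q$, the function $f$ is convex along all directions $w$ near $w_1$. The
distributions $\partial_w^2f$ are then positive measures. As the tensors $w\otimes w$ span the
symmetric matrices, every $\partial_i\partial_jf$ is a linear combination of them.
\end{proof}

\begin{rem}\label{r.smooth}
There are $C^\infty$ functions $g$ whose zero set is a Cantor set without local extrema of $g$.
By the above argument, no window whose boundary contains the graph of a primitive of $g$ as a
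relatively open piece is tame. So Theorem~\ref{t.threshold}(a) does not hold for all
$F\in\cF^\infty$ when $d=2$.
\end{rem}

\subsection{The dimension of the two-sided boundary}

The idea is that a measure of dimension greater than $d-1$ is spread out in all directions at
infinitely many scales. At each such scale, a single translation separates a definite proportion
of the pairs of nearby points, and this is incompatible with Theorem~\ref{t.rosenthal}. The
entropy estimate in the first step is of a standard type; compare \cite{Hochman}.

\begin{prop}\label{p.dimension}
The two-sided points of $\partial W$ form a set of Hausdorff dimension at most $d-1$.
\end{prop}

\begin{proof}
Let $E_j$ be the set of all $x$ such that, for each $0<r\leq1/j$, the ball $\ball(x,r)$ contains
an open ball of radius $r/j$ in $A$ and another one in $B$. The sets $E_j$ are closed and cover
the two-sided points. Suppose that $E_j$ has dimension greater than $d-1$. By Frostman's lemma
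\cite[Theorem~8.8]{Mattila}, it carries a compactly supported probability measure $\mu$ with
$\mu(\ball(x,r))\leq Cr^{d-1+4\alpha}$ for some $C,\alpha>0$ and all $x,r$.

Let $\cQ_n$ be the partition into dyadic cubes of side $2^{-n}$, and let $\mu_Q$ be the
normalised restriction of $\mu$ to a cube $Q$ of positive measure. Put
\[
\nu_n=\sum_{Q\in\cQ_n}\mu(Q)\,\mu_Q\otimes\mu_Q.
\]
Both marginals of $\nu_n$ equal $\mu$. We will show that there is $c>0$ such that, for infinitely
many $n$, some $t_n\in D$ satisfies
\begin{equation}\label{e.separated}
\nu_n\big((A-t_n)\times(B-t_n)\big)>c.
\end{equation}

\emph{Step 1: spreading.} For $Q\in\cQ_n$, the $2^{-n-m}$-neighbourhood of an affine hyperplane
meets at most $C_d2^{m(d-1)}$ of the cubes of $\cQ_{n+m}$ in $Q$, where $C_d\geq 1$ depends only
on $d$. Fix $m$ with $\alpha m\geq1+\log_2C_d$. Denote Shannon entropy to the base $2$ by
$\mathsf H$. Since $\mathsf H(\mu,\cQ_n)\geq(d-1+4\alpha)n-O(1)$, there are infinitely many $n$
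with
\[
\sum_{Q\in\cQ_n}\mu(Q)\,\mathsf H(\mu_Q,\cQ_{n+m})
=\mathsf H(\mu,\cQ_{n+m})-\mathsf H(\mu,\cQ_n)\geq(d-1+3\alpha)m.
\]
Fix a large such $n$ and put $\delta=2^{-n}$. Call $Q$ \emph{good} if
$\mathsf H(\mu_Q,\cQ_{n+m})\geq(d-1+2\alpha)m$. As this entropy never exceeds $dm$, the good cubes
have total measure at least $\alpha$.

Let $Q$ be good. Given a hyperplane, let $q$ be the $\mu_Q$-measure of the union of those subcubes
that miss its $2^{-m}\delta$-neighbourhood. Then
\[
(d-1+2\alpha)m\leq 1+(1-q)\big(m(d-1)+\log_2C_d\big)+qdm\leq(d-1+q+\alpha)m,
\]
so that $q\geq\alpha$. Now choose $Q\in\cQ_n$ with probability $\mu(Q)$, and then choose
$x_0,\ldots,x_d$ independently according to $\mu_Q$. With probability at least $\alpha^{d+1}$, each
$x_i$ with $i\geq1$ has distance at least $2^{-m}\delta$ from the affine hull of
$x_0,\ldots,x_{i-1}$. In this event, the vectors $u_i=x_i-x_0$ satisfy
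\begin{equation}\label{e.spread}
|u_i|\leq\sqrt d\,\delta,\qquad|\det(u_1,\ldots,u_d)|\geq(2^{-m}\delta)^d.
\end{equation}

\emph{Step 2: crossing the boundary.} Suppose that $x_0\in E_j$ and that \eqref{e.spread} holds.
With $r=2jd^{3/2}\delta\leq1/j$, there are $a,b\in\ball(x_0,r)$ such that the balls of radius
$2d^{3/2}\delta$ around $a$ and $b$ lie in $A$ and $B$, respectively. Expand $b-a$ in the basis
$u_1,\ldots,u_d$. By Cramer's rule, the coefficients are bounded in terms of $d$, $j$ and $m$.
Rounding them to integers $n_i$ causes an error of at most $d^{3/2}\delta/2$. Hence, each
$z\in\ball(a,\delta)\ssq A$ is joined to $z+\sum_in_iu_i\in B$ by a path in $\ball(x_0,R\delta)$
which consists of at most $N$ steps $\pm u_i$. The sequence of steps does not depend on $z$, and the
constants $N$ and $R$ depend only on $d$, $j$ and $m$.

We have $|\partial W|=0$, since otherwise $D$ contains an independent sequence by
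\cite[Proposition~3.3]{FGJO}. So, for almost every $z$, some step of the path has one endpoint in $A$
and the other in $B$. It follows that
\[
\sum_{i=1}^d\big|\{t\in\ball(0,R\delta)\mid\text{one of }x_0+t,\ x_i+t\text{ is in }A
\text{ and the other in }B\}\big|\geq\frac{|\ball(0,\delta)|}{N}.
\]
Each pair $(x_0,x_i)$ has the symmetric distribution $\nu_n$. Taking expectations, we get
\[
2d\int_{\ball(0,R\delta)}\nu_n\big((A-t)\times(B-t)\big)\,dt
\geq\frac{\alpha^{d+1}|\ball(0,\delta)|}{N}.
\]
The integrand therefore exceeds $c=\alpha^{d+1}/(4dNR^d)$ somewhere. It is lower semicontinuous,
because $A\times B$ is open, so it exceeds $c$ at some $t_n\in D$. This proves \eqref{e.separated}.

\emph{Step 3: the contradiction.} As $W$ is $D$-tame, Theorem~\ref{t.rosenthal} gives a subsequence
along which the Borel sets $A_\infty=\limsup(A-t_n)$ and $B_\infty=\limsup(B-t_n)$ are disjoint. Along
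it, $\mu((A-t_n)\smin A_\infty)$ and $\mu((B-t_n)\smin B_\infty)$ tend to $0$. Moreover, by martingale
convergence,
\[
\nu_n(A_\infty\times B_\infty)
=\int\mathbb E_\mu(1_{A_\infty}\mid\cQ_n)\,\mathbb E_\mu(1_{B_\infty}\mid\cQ_n)\,d\mu
\longrightarrow\mu(A_\infty\cap B_\infty)=0.
\]
So the left side of \eqref{e.separated} tends to $0$ along the subsequence, which is impossible.
\end{proof}

\section{The smoothness threshold}\label{s.threshold}

For $F\in\cF^k$ and $W=W_F$, we have $A=\{F>0\}$ and $\partial W=\{F=0\}\ssq\inte(\Delta)$. The
threshold in Theorem~\ref{t.threshold} comes from a count of dimensions. A small translation along a
curve moves a boundary point to a side determined by the $k$-jet of $F$, unless the curve has contact
of order $k$ with $\partial W$ at this point. Such contact imposes $k$ conditions on a hypersurface of
dimension $d-1$. For $k\geq d$, it typically occurs at boundedly many points. For $k<d$, it can occur
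robustly, and we will see that the contact points then satisfy Lemma~\ref{l.splitting}.

\subsection{At least $d$ derivatives}

Let $\cP$ be the space of real polynomials on $\R^d$ of degree at most $d$ without constant term, and
put $N=\dim\cP\geq d$. For $F\in C^d(\Delta)$, let $T_xF\in\cP$ be the Taylor polynomial of
$t\mapsto F(x+t)-F(x)$. For $x\in\partial W_F$, we thus have
\begin{equation}\label{e.taylor}
F(x+t)=T_xF(t)+o(|t|^d)\qquad(t\to0).
\end{equation}

\begin{lem}\label{l.jets}
Let $t_n\to0$ in $\R^d\smin\{0\}$. After passing to a subsequence, there is a linear subspace
$V\ssq\cP$ of codimension $d$ such that, for each $P\in\cP\smin V$, the numbers $P(t_n)/|t_n|^d$ are
eventually of one sign and bounded away from zero.
\end{lem}

\begin{proof}
Consider the linear functionals $e_n(P)=P(t_n)/|t_n|^d$, and let $V_0=\cP$. Suppose that $V_j$ has
been defined. If $\|e_n|_{V_j}\|\to0$, we stop. Otherwise, we pass to a subsequence along which these
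norms are bounded away from zero and $e_n|_{V_j}/\|e_n|_{V_j}\|$ converges to a non-zero functional on
$V_j$. Let $V_{j+1}$ be its kernel. Then the conclusion holds for all $P\in V_j\smin V_{j+1}$. The
process ends with a subspace $V'$ on which $e_n\to0$.

We may assume that $t_n/|t_n|\to v$. If $P(t)=\sum_{i=1}^dc_i\langle t,v\rangle^i$ is non-zero and $c_i$
is its first non-zero coefficient, then $P(t_n)/|t_n|^i\to c_i$. Hence, $P\notin V'$. So $V'$ has
codimension at least $d$, and we take for $V$ any subspace of codimension $d$ that contains it.
\end{proof}

\begin{prop}\label{p.criterion}
Let $F\in\cF^d$ and $g\geq0$. Suppose that, for each subspace $V\ssq\cP$ of codimension $d$, at most
$g$ points $x\in\partial W_F$ satisfy $T_xF\in V$. Then $W_F$ is $\R^d$-tame.
\end{prop}

\begin{proof}
Suppose that $(t_n)$ is independent. Since $A$ is bounded and $A-t_n$ meets $A-t_1$, the sequence is
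bounded. After passing to a subsequence and subtracting its limit, we may assume that $t_n\neq0$,
$t_n\to0$, and that Lemma~\ref{l.jets} applies with a subspace $V$. The set
$E=\{x\in\partial W_F\mid T_xF\in V\}$ is finite. For $x\notin E$, the points $x+t_n$ lie eventually in
$A$ or eventually in $B$. This is clear for $x\notin\partial W_F$ and follows from \eqref{e.taylor}
otherwise.

For $x\in\R^d$, consider the closed set
\[
\Sigma_x=\Big\{a\in\{A,B\}^\N\ \Big|\ x\in\overline{\textstyle\bigcap_{i\leq n}(a_i-t_i)}
\text{ for all }n\Big\}.
\]
By compactness, each $a$ with $a_1=A$ belongs to some $\Sigma_x$. If $a\in\Sigma_x$, then
$x+t_n\in\overline{a_n}$ for all $n$. If, in addition, $a$ takes both values infinitely often, this
forces $x\in E$. Such $a$ are dense, so the finitely many closed sets $\Sigma_x$ with $x\in E$ cover
$\{a\mid a_1=A\}$. One of them, say $\Sigma_x$, therefore contains a cylinder that only prescribes the
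first $n_0$ symbols. For $n>n_0$, the points $y_n=x+t_n$ are distinct and lie in
$\overline A\cap\overline B=\partial W_F$.

Choose $g+1$ disjoint sets $I_0,\ldots,I_g$ of indices greater than $n_0$, each with $N+1$ elements. For
each $l$, there is a non-trivial linear relation
\[
\sum_{n\in I_l}c_n\,T_{y_n}F=0.
\]
For $n\in I=I_0\cup\ldots\cup I_g$, put $a_n=A$ if $c_n>0$ and $a_n=B$ otherwise. This pattern extends to
an element of $\Sigma_x$. Hence, there are $\eps_j\to0$ with $y_n+\eps_j\in a_n$ for all $n\in I$ and all
$j$, and necessarily $\eps_j\neq0$. Apply Lemma~\ref{l.jets} to $(\eps_j)$, and let $\widetilde V$ be the
resulting subspace. At most $g$ of the polynomials $T_{y_n}F$ lie in $\widetilde V$, so for some $l$ none
with $n\in I_l$ does. By \eqref{e.taylor}, for $n\in I_l$ and large $j$, the numbers $T_{y_n}F(\eps_j)$
and $F(y_n+\eps_j)$ have the same non-zero sign. Then $\sum_{n\in I_l}c_nT_{y_n}F(\eps_j)>0$, which
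contradicts the linear relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.threshold}(a)]
Let $g=d(N-d)$ be the dimension of the Grassmannian of subspaces of codimension $d$ in $\cP$, and put
$m=g+1$. For $j\in\N$, let $\mathcal B_j$ be the set of all $F\in\cF^k$ for which there are such a
subspace $V$ and points $x_1,\ldots,x_m\in\Delta$, at mutual distances at least $1/j$, with
\begin{equation}\label{e.multijet}
F(x_i)=0\quad\text{and}\quad T_{x_i}F\in V\qquad(i=1,\ldots,m).
\end{equation}
By compactness, $\mathcal B_j$ is closed. In view of Proposition~\ref{p.criterion} and
Lemma~\ref{l.dictionary}, it remains to show that it has empty interior.

Polynomials are dense in $C^k(\Delta)$, so let $F\in\cF^k$ be a polynomial. Let $\mathcal R$ be the space
of polynomials of degree at most $m(d+1)$. Its elements realise arbitrary $d$-jets at any $m$ distinct
points. Consider the set of all $(R,x_1,\ldots,x_m,V)$, with $R\in\mathcal R$ and distinct $x_i\in\R^d$,
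for which $F+R$ satisfies \eqref{e.multijet}. Locally, it is defined by $m(d+1)$ smooth equations. They
are affine in $R$, with surjective linear part. So this set is a manifold of dimension
\[
\dim\mathcal R+md+g-m(d+1)=\dim\mathcal R-1,
\]
and its projection to $\mathcal R$ is a null set. Hence, $F+R\notin\mathcal B_j$ for some arbitrarily
small $R$.
\end{proof}

\subsection{Fewer than $d$ derivatives}

Now let $1\leq k<d$. By a \emph{curve} we mean a polynomial map
$\gamma(s)=(s,\gamma_2(s),\ldots,\gamma_d(s))$ of degree at most $k$ with $\gamma(0)=0$. For $F\in\cF^k$,
define
\[
J^{F,\gamma}=(J_0,\ldots,J_k)\colon\Delta\to\R^{k+1},\qquad
J_i(x)=\frac{d^i}{ds^i}\Big|_{s=0}F(x+\gamma(s)).
\]
The value $J^{F,\gamma}(x)$ is determined by $\gamma$ and the $k$-jet of $F$ at $x$, and it is jointly
continuous in $(F,\gamma,x)$. We call the zeros of $J^{F,\gamma}$ \emph{contact points}. They form a
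compact set $K(F,\gamma)\ssq\partial W_F$. For $F\in C^\infty(\Delta)$, a contact point $x$ is
\emph{regular} if the derivative of $J^{F,\gamma}$ at $x$ is onto.

Regular contact points \emph{persist}: each neighbourhood of $x$ meets $K(F',\gamma')$ as soon as
$(F',\gamma')$ is close enough to $(F,\gamma)$, with $F'$ close in the $C^k$ norm only. Indeed,
$J^{F,\gamma}$ maps a small $(k+1)$-dimensional disc through $x$ diffeomorphically onto a neighbourhood
of $0$. By Brouwer's theorem, every uniformly close continuous map has a zero on this disc.

\begin{lem}\label{l.perturb}
Let $F\in\cF^\infty$ and $x\in K(F,\gamma)$, and let $O$ be a neighbourhood of $x$. There are smooth
functions $F'$, arbitrarily $C^k$-close to $F$ and equal to $F$ outside $O$, which have regular contact
points $x^+,x^-\in O$ with
\[
F'(x^++\gamma(s))>0>F'(x^-+\gamma(s))\qquad\text{for all small }s>0.
\]
\end{lem}

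\begin{proof}
Let $\chi$ be a smooth function which is supported in the open unit ball and equals $1$ near $0$, and put
$\chi_\rho(y)=\chi(y/\rho)$. We first show that a given contact point can be made regular, with either
prescribed sign, by a $C^k$-small change in an arbitrarily small neighbourhood. Move the point to the
origin and put
\[
R(y)=\sum_{i=0}^{k-1}y_1^i\big(y_{i+2}-\gamma_{i+2}(y_1)\big),\qquad S(y)=y_1^{k+1}.
\]
Here, we use that $k+1\leq d$. As $R(\gamma(s))=0$ and $S(\gamma(s))=s^{k+1}$, the origin is a contact
point of $\widetilde F=F+\eta R+cS$ for all $\eta,c\in\R$. It is regular if the Taylor polynomials of
degree $k$ of the functions $s\mapsto\partial_i\widetilde F(\gamma(s))$, with $i=2,\ldots,k+1,1$, are
linearly independent. We have
\[
\partial_{i+2}R(\gamma(s))=s^i\quad(0\leq i<k),\qquad\partial_1S(\gamma(s))=(k+1)s^k,
\]
and the other partial derivatives of $S$ vanish. So the determinant of these polynomials in the basis
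$1,s,\ldots,s^k$ is an affine function of $c$ with slope $(k+1)\det(\eta I+M_0)$, where $M_0$ is a fixed
$k\times k$ matrix. This slope is non-zero for all small $\eta\neq0$.

Fix a small $\rho_0$ and then a small $\eta\neq0$. Next, fix $c$ with the prescribed sign and $|c|$ large.
Then the determinant is non-zero. Since $F(\gamma(s))=O(s^{k+1})$, the sign of $\widetilde F(\gamma(s))$
is that of $c$ for small $s>0$. The function $F+\eta\chi_{\rho_0}R+c\chi_\rho S$ agrees with
$\widetilde F$ near the origin. As $\|\chi_\rho S\|_{C^k}=O(\rho)$, it is the required perturbation once
$\rho$ is small.

Apply this to $x^+=x$ with the positive sign, and call the new function $F$ again. As $x^+$ is regular,
the common zero set of $J_0,\ldots,J_{k-1}$ is a manifold of dimension $d-k\geq1$ near $x^+$. Choose a
point $x^-\neq x^+$ on it which is close to $x^+$, and subtract
\[
\frac{J_k(x^-)}{k!}\,(y_1-x_1^-)^k\,\chi_\rho(y-x^-),\qquad\rho<|x^+-x^-|,
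\]
from $F$. This turns $x^-$ into a contact point and does not change $F$ near $x^+$. The $C^k$ norm of the
correction is $O(|J_k(x^-)|)$, uniformly in $\rho\leq1$, and $J_k(x^-)\to0$ as $x^-\to x^+$. Finally, apply
the first part of the proof to $x^-$ with the negative sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.threshold}(b)]
Call a curve or a ball \emph{rational} if its coefficients, or its centre and radius, are rational. For a
ball $U$, let $2U$ be the concentric open ball of twice the radius. We show that each of the following
countably many conditions holds on a dense open subset of $\cF^k$.
\begin{enumerate}
\item[(C1)] $K(F,\gamma)\neq\emptyset$ for some rational curve $\gamma$.
\item[(C2)] Given a rational curve $\gamma$ and rational open balls $U_1,\ldots,U_n$: either
$K(F,\gamma)$ misses one of the sets $\overline{U_i}$, or there is $t\in\R^d$ such that each of the sets
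$(K(F,\gamma)\cap2U_i)+t$ meets both $\{F>0\}$ and $\{F<0\}$.
\end{enumerate}
Let $\mathcal O\ssq\cF^k$ be non-empty and open, and choose a smooth $F\in\mathcal O$.

For (C1), let $x$ maximise the second coordinate on $W_F$. Near $x$, the boundary is a smooth graph over
the other coordinates. It therefore contains a smooth path through $x$ that is parametrised by the first
coordinate. The Taylor polynomial of this path yields a curve $\gamma$ with $x\in K(F,\gamma)$. By
Lemma~\ref{l.perturb}, we may assume that $F$ has a regular contact point for $\gamma$. By persistence,
(C1) holds on a neighbourhood of $F$.

For (C2), the first alternative is an open condition. If it fails for $F$, choose
$x_i\in K(F,\gamma)\cap\overline{U_i}$. Apply Lemma~\ref{l.perturb} in small disjoint neighbourhoods of the
distinct points among the $x_i$. This gives $F'\in\mathcal O$ with regular contact points
$x_i^\pm\in2U_i$, as well as $t=\gamma(s)$ such that
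\[
F'(x_i^++t)>0>F'(x_i^-+t)\qquad(i=1,\ldots,n).
\]
These inequalities remain true for nearby functions and nearby points. By persistence, the second
alternative holds on a neighbourhood of $F'$.

Hence, a residual set of $F$ satisfies all the conditions. For such $F$, take $\gamma$ from (C1) and put
$K=K(F,\gamma)$. Each portion of $K$ contains a set $K\cap2U$, where $U$ is a rational ball that meets
$K$. By (C2), any finitely many portions of $K$ are split by a common translation.
Lemmas~\ref{l.splitting} and~\ref{l.dictionary} complete the proof.
\end{proof}

\section{Construction of a tame window with large boundary}\label{s.example}

Our window consists of a thin Cantor set and a very sparse family of cubes that accumulate on it.
Fuhrmann and Kwietniak \cite{FK} observed that isolated boundary points in the gaps of a Cantor set can
destroy the mechanism behind non-tameness, and Simon \cite{Simon} used sets with unique differences to
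bound the VC dimension. The next statement combines these two ideas.

\begin{prop}\label{p.islands}
Let $C\ssq\R^d$ be a non-empty compact set such that $Z=C+C-C$ is nowhere dense. Then there is an
$\R^d$-tame window $W$ with $C\ssq\partial W$.
\end{prop}

\begin{proof}
Note that $Z$ is compact and contains $C$. Let $(c_k)$ be a sequence in $C$ which has every point of $C$
as a limit point. Choose inductively numbers $\eps_k\to0$ and closed axis-parallel cubes
$I_k\ssq\ball(c_k,\eps_k)\smin Z$ with
\begin{equation}\label{e.sparse}
3\eps_l<\dist(I_k,Z)\qquad\text{for all }l>k.
\end{equation}
The set $W=C\cup\bigcup_kI_k$ is compact and proper, and each $I_k$ has positive distance from the rest
of $W$. Hence, $C\ssq\partial W$ and $A=\bigcup_k\inte(I_k)$.

We claim that, if $u\in\pm(I_k-I_l)$ with $k<l$, then $k$ is determined by $u$. Otherwise, there is an
identity $x=y\pm(x'-y')$, where $x\in I_k$ and $y,x',y'$ lie in cubes of index greater than $k$. By
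\eqref{e.sparse}, the right side has distance less than $\dist(I_k,Z)$ from $Z$, which is impossible.

Let $t_1,\ldots,t_n\in\R^d$, and let $\mathcal K$ be the set of the at most $n^2$ indices that are
determined in this way by the differences $t_i-t_j$. Given $x\in\R^d$, consider the cubes that contain one
of the points $x+t_i$. All of them, except possibly the one with the largest index, have their index in
$\mathcal K$. Thus, the set $\{i\mid x+t_i\in A\}$ is the union of
\[
\Big\{i\ \Big|\ x+t_i\in\bigcup_{k\in\mathcal K}\inte(I_k)\Big\}
\]
and a set of the form $\{i\mid t_i\in I\}$, where $I$ is an open axis-parallel cube. The first set is
determined by the position of each coordinate of $x$ relative to at most $2n^3$ numbers, so there are at
most $(4n^3+1)^d$ possibilities. For the second, there are at most $(n+1)^{2d}$. The product is less than
$2^n$ for large $n$, so there is no independent sequence.
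\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.example}]
Let $C_0$ be the set of all numbers $\sum_{i\geq1}b_i2^{-i}$, where $b_i\in\{0,1\}$ and $b_i=0$ whenever
$n^3<i\leq n^3+n$ for some $n\in\N$. The prescribed digits have density zero. Choosing the other digits
independently and uniformly, and applying the mass distribution principle, we see that $C=C_0^d$ has
Hausdorff dimension $d$. On the other hand,
\[
C_0\ssq2^{-n^3}\Z+[0,2^{-n^3-n}]\qquad(n\in\N).
\]
So the compact set $C_0+C_0-C_0$ has measure $O(2^{-n})$ for every $n$. Hence, it is nowhere dense, and so
is $C+C-C$. Now apply Proposition~\ref{p.islands} and Lemma~\ref{l.dictionary}.
\end{proof}

\begin{rem}
The smallness that matters here is additive. The boundary of a tame window in $\R$ may have dimension one,
but it cannot contain the middle-thirds Cantor set $K$. Indeed, for each portion $K'$ of $K$, the set
$K'-K'$ is a neighbourhood of $0$. If $K\ssq\partial W$, then the open sets $A-K'$ and $B-K'$ are dense in
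this neighbourhood, and Lemma~\ref{l.splitting} applies.
\end{rem}

\end{document}
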